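\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}
\newcommand{\Q}{\mathsf Q}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Hot spots on Sierpinski gaskets]{The hot spots conjecture on Sierpinski gaskets of arbitrary level and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 28A80}
\keywords{Sierpinski gasket, fractal Laplacian, Neumann eigenfunctions, hot spots conjecture}

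\begin{abstract}
We prove the hot spots conjecture on the $d$-dimensional level-$n$ Sierpinski gasket for all $d\geq2$ and $n\geq2$. The second Neumann eigenvalue has multiplicity $d$, and each of its eigenfunctions attains its maximum and minimum at corners of the gasket. For $n\geq3$ they are attained nowhere else. We also prove the conjecture on every scale irregular gasket with bounded levels, and determine the sets of hottest and coldest points exactly. The proof uses an invariant family of convex sets of boundary values and needs no explicit decimation formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Kigami's theory \cite{K} equips many finitely ramified fractals with a Laplacian, a finite boundary and a Neumann derivative, so that classical questions about the shape of eigenfunctions make sense on them. One of the best known is the \emph{hot spots conjecture}, posed by Rauch in 1974: every eigenfunction of the second Neumann eigenvalue attains its maximum and its minimum on the boundary. It describes where an insulated body is hottest and coldest after a long time.

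For Euclidean domains the answer depends on the geometry. The conjecture holds for lip domains \cite{AB,KR} and for triangles \cite{JM}, and a proof for smooth simply connected planar domains appeared recently in \cite{O}. It fails for some planar domains with holes \cite{BW} and for some convex domains of high dimension \cite{DP}.

On a fractal the boundary $V_0$ is finite, so the conjecture confines the extreme values to a few prescribed points. It was proved on the Sierpinski gasket by Ruan \cite{R}, on the planar level-$3$ gasket by Ruan and Zheng \cite{RZ}, and on the higher dimensional level-$2$ gaskets by Li and Ruan \cite{LR}. X.~Qiu \cite{Q} treated a class of Hambly's homogeneous hierarchical gaskets, and Ionescu and Savage \cite{IS} treated the Vicsek set. Lau, Li and Ruan \cite{LLR} showed that the conjecture fails on the hexagasket with three boundary points, so symmetry alone does not decide it.

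These proofs work with the explicit spectral decimation formulas of the fractal at hand. For the $d$-dimensional level-$n$ gasket $\SG_n^d$, the formulas come from a linear system with $\binom{n+d}{d}-d-1$ unknowns and change with $n$. To our knowledge, the conjecture has remained open on $\SG_n^d$ for every $n\geq4$, and for $n=3$ when $d\geq3$.

This paper settles it for the whole family, with the canonical Laplacian.

\begin{theorem}\label{thm1}
Let $d\geq2$ and $n\geq2$. The second Neumann eigenvalue of $\SG_n^d$ has multiplicity $d$, and each corresponding eigenfunction $u$ satisfies
\[
\min_{V_0}u\leq u(z)\leq\max_{V_0}u\quad\text{for all }z\in\SG_n^d.
\]
If $n\geq3$, both inequalities are strict for $z\notin V_0$.
\end{theorem}

Our starting point is an idea of H.~Qiu and Tian \cite{QT}, who counted the local extrema of eigenfunctions on $\SG_2^2$. To each small $\lambda$ they attach a cone of boundary values, defined by the signs of the Neumann derivatives, and they follow these cones under restriction to cells. The edges of their cone correspond to the solutions of $-\Delta u=\lambda u$ with only one non-zero Neumann derivative. We use such solutions to generate a convex set $\mathbf K_\lambda$ of boundary values, and prove that restriction to a cell maps these sets into one another.

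In \cite{QT} the behavior of the cones is read off from explicit $3\times3$ matrices. Here we reduce the invariance to one inequality for a random walk on the cells of the first level. We prove this inequality for all $n$ and $d$ at once, by showing that the walk preserves a cone of discrete gradients.

Several other ingredients have precedents. The final passage to barycentric coordinates is due to Ruan \cite{R}. Invariant cones of gradients underlie the Euclidean results of \cite{BB,AB}, and a lattice version for planar parallelograms is given in \cite{PGPR}. Our cone is a discrete relative of the orthant that Kennedy and Rohleder \cite{KR} use on higher dimensional lip domains, and the splitting of a gradient into positive and negative parts in Lemma \ref{lem-sym} follows \cite{Ro,KR}.

\subsection{Notation and Theorem \ref{thm2}}
The argument allows the level to change from one scale to the next, so we work in that generality.

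Fix $d\geq2$. Put $L=d+1$ and $I=\{1,\dots,L\}$. Let $e_1,\dots,e_L$ be the standard basis of $\R^L$, and let $\one=(1,\dots,1)$. Regarded as a point, $e_i$ is written $p_i$. Let $V_0=\{p_1,\dots,p_L\}$, and let $\Sigma$ be the convex hull of $V_0$. For $k\geq1$ put
\[
X_k=\{x\in\mathbb Z_{\geq0}^L:x_1+\dots+x_L=k\},\qquad S(x)=\{i\in I:x_i>0\}.
\]
For $n\geq2$ and $y\in X_{n-1}$, define $F_y(z)=(y+z)/n$. The simplex $F_y\Sigma$ has the vertices $(y+e_i)/n$, $i\in I$. Two distinct such simplices are disjoint or meet in one common vertex.

Let $\mathbf n=(n_1,n_2,\dots)$ be a bounded sequence of integers $n_k\geq2$. For $w=w_1\cdots w_m\in W_m:=X_{n_1-1}\times\dots\times X_{n_m-1}$, write $F_w=F_{w_1}\circ\dots\circ F_{w_m}$, and set
\[
K=\bigcap_{m\geq1}\bigcup_{w\in W_m}F_w\Sigma,\qquad V_m=\bigcup_{w\in W_m}F_wV_0,\qquad V_\infty=K.
\]
The set $K$ is the \emph{scale irregular}, or \emph{homogeneous hierarchical}, Sierpinski gasket with levels $\mathbf n$ \cite{H,BH}. We call it simply a \emph{gasket}. The constant sequence $n_k=n$ gives $\SG_n^d$. The canonical Laplacian of $K$ is recalled in Section \ref{sec2}. Put
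\[
m_*=\inf\{m\geq0:n_{m+1}\geq3\}\in\{0,1,2,\dots,\infty\}.
\]

\begin{theorem}\label{thm2}
On every gasket $K$, the map $u\mapsto u|_{V_0}$ is an isomorphism from the second Neumann eigenspace onto $H:=\{v\in\R^L:\sum_iv_i=0\}$. For every non-zero $u$ in this eigenspace, $\max_Ku=\max_{V_0}u$, and this maximum is attained exactly on
\[
V_{m_*}\cap\operatorname{conv}\{p_i:u(p_i)=\textstyle\max_{V_0}u\}.
\]
The corresponding statement holds for the minimum.
\end{theorem}

\noindent{\bf Remark.} If $n_1\geq3$, then $m_*=0$ and the extreme values are attained only on $V_0$. If $n_1=2$, the maximum is also attained off $V_0$ whenever two corners share it. Both theorems concern global extrema, and we make no claim about local ones.

\medskip
The rest of the paper is arranged as follows.

Section \ref{sec2} describes the boundary data of solutions with small $\lambda$ and introduces $\mathbf K_\lambda$.

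Section \ref{sec3} passes from $K$ to a random walk on its cells and states two results about this walk. Theorem \ref{thm3} identifies its second eigenspace, and Theorem \ref{thm4} locates the minima of certain functions.

These two results are proved in Sections \ref{sec4} and \ref{sec5}. Theorems \ref{thm1} and \ref{thm2} are deduced from them in Section \ref{sec6}.

\section{Boundary data of low-energy eigenfunctions}\label{sec2}

\subsection{Preliminaries}
For $u:V_0\to\R$, let $\E_0(u)=\sum_{i<j}(u(p_i)-u(p_j))^2$. For each $n\geq2$ there is $r_n\in(0,1)$ such that
\[
\min\Big\{\sum_{y\in X_{n-1}}\E_0(v\circ F_y):\ v:n^{-1}X_n\to\R,\ v|_{V_0}=u\Big\}=r_n\E_0(u)
\]
for all $u$. The canonical energy on $K$ is the increasing limit
\[
\E(u)=\lim_{m\to\infty}(r_{n_1}\cdots r_{n_m})^{-1}\sum_{w\in W_m}\E_0(u\circ F_w),
\]
with domain $\F=\{u\in C(K):\E(u)<\infty\}$. Let $\F_0=\{u\in\F:u|_{V_0}=0\}$. Let $\mu$ be the probability measure on $K$ that gives equal mass to the cells $K\cap F_w\Sigma$, $w\in W_m$, for each $m$. Write $\|\cdot\|$ for the norm of $L^2(K,\mu)$.

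A prime marks objects attached to the gasket $K'$ with levels $(n_2,n_3,\dots)$. Throughout, $n=n_1$, so that $K=\bigcup_{y\in X_{n-1}}F_yK'$ and $V_1=n^{-1}X_n$. We use the following standard facts; see \cite[Chapters 2 and 3]{K}, \cite{BH} and \cite[Section 5]{KM}.

(F1). The measure $\mu$ has full support, and $\bigcup_{0\leq m<\infty}V_m$ is dense in $K$. With the norm $(\E(u)+\|u\|^2)^{1/2}$, $\F$ is a Hilbert space that embeds compactly in $C(K)$. We have $\E(u)=0$ only for constant $u$. Every function on a finite subset of $K$ extends to an element of $\F$. If $u\in\F$, then $|u|\in\F$ and $\E(|u|)\leq\E(u)$.

(F2). A function $u\in C(K)$ lies in $\F$ if and only if $u\circ F_y\in\F'$ for all $y\in X_{n-1}$. In that case
\[
\E(u)=\frac1{r_n}\sum_y\E'(u\circ F_y),\qquad
\|u\|^2=\frac1{\#X_{n-1}}\sum_y\int_{K'}(u\circ F_y)^2\,\dd\mu'.
\]

(F3). The set $K$, the form $\E$ and the measure $\mu$ are invariant under all permutations of the coordinates.

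Let $\lambda_1^D>0$ be the minimum of $\E(u)/\|u\|^2$ over $\F_0\setminus\{0\}$. Let $\lambda_2^N>0$ be its minimum over the non-zero $u\in\F$ of mean zero. These are the first Dirichlet and the second Neumann eigenvalue. Put
\[
\lambda_*=\min\{\lambda_1^D,\lambda_2^N\}.
\]
For $\lambda\in\R$, write $q_\lambda(u,v)=\E(u,v)-\lambda\int uv\,\dd\mu$ and $q_\lambda(u)=q_\lambda(u,u)$. The solutions of $-\Delta u=\lambda u$ on $K\setminus V_0$ form the space
\[
E(\lambda)=\{u\in\F:q_\lambda(u,v)=0\text{ for all }v\in\F_0\}.
\]
The Neumann derivative $\dd u\in\R^L$ of $u\in E(\lambda)$ is determined by the Gauss--Green formula
\begin{equation}\label{eq-GG}
q_\lambda(u,v)=\sum_{i\in I}(\dd u)_i\,v(p_i)\quad\text{for all }v\in\F.
\end{equation}
Neumann eigenfunctions are the non-zero $u\in E(\lambda)$ with $\dd u=0$.

\begin{lemma}\label{lem-dir}
Let $\lambda<\lambda_1^D$.

(a). For each $\ba\in\R^L$ there is a unique $u=u_\lambda[\ba]\in E(\lambda)$ with $u|_{V_0}=\ba$. It minimizes $q_\lambda$ among the functions in $\F$ with these boundary values, and $q_\lambda(u)=\langle\dd u,\ba\rangle$.

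(b). If all $a_i\geq0$, then $u_\lambda[\ba]\geq0$.

(c). If $\lambda>0$, then $h_\lambda:=u_\lambda[\one]$ satisfies $h_\lambda>1$ on $K\setminus V_0$.
\end{lemma}

\begin{proof}
Part (a) follows from the coercivity of $q_\lambda$ on $\F_0$ and from \eqref{eq-GG}.

For any $u\in\F$, (F1) gives $\E(u^+,u^-)\leq0$, and hence $\E(u^-)\leq-\E(u,u^-)$. In (b) we have $u^-\in\F_0$, so $q_\lambda(u^-)\leq-q_\lambda(u,u^-)=0$. Thus $u^-=0$.

For (c), fix $z\notin V_0$. Let $G_z\in\F_0\setminus\{0\}$ satisfy $\E(G_z,v)=v(z)$ for all $v\in\F_0$. Since $\E(G_z^-)\leq-\E(G_z,G_z^-)=-G_z^-(z)\leq0$, we have $G_z\geq0$. Moreover,
\[
h_\lambda(z)-1=\E(G_z,h_\lambda)=\lambda\int h_\lambda G_z\,\dd\mu.
\]
By (b) the right side is non-negative, so $h_\lambda\geq1$ on $K$. The right side is then positive.
\end{proof}

\subsection{The convex set $\mathbf K_\lambda$}
Write $\bar a=L^{-1}\sum_ia_i$. The linear map $\ba\mapsto\dd u_\lambda[\ba]$ commutes with permutations by (F3). Hence there are real numbers $\alpha(\lambda)$ and $\beta(\lambda)$ with
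\[
\dd u_\lambda[\ba]=\alpha(\lambda)(\ba-\bar a\one)-\beta(\lambda)\bar a\one\qquad(\lambda<\lambda_1^D).
\]

\begin{lemma}\label{lem-rho}
The functions $\alpha$ and $\beta$ are positive on $(0,\lambda_*)$, and $\rho:=\alpha/(\alpha+\beta)$ is a decreasing homeomorphism from $(0,\lambda_*)$ onto $(0,1)$. For $0<\lambda<\lambda_*$,
\begin{equation}\label{eq-flux}
(\dd u_\lambda[\ba])_i=\big(\alpha(\lambda)+\beta(\lambda)\big)\big(\rho(\lambda)a_i-\bar a\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ba\in H\setminus\{0\}$. By Lemma \ref{lem-dir}-(a), $\alpha(\lambda)|\ba|^2$ and $-L\beta(\lambda)$ are the minima of $q_\lambda$ with boundary values $\ba$ and $\one$, respectively. As attained minima of strictly decreasing affine functions of $\lambda$, both are concave and strictly decreasing on $(-\infty,\lambda_1^D)$, and so continuous. Since $\beta(0)=0$, we get $\beta>0$ on $(0,\lambda_1^D)$.

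By symmetry, $\int u_\lambda[\mathbf b]\,\dd\mu$ is a multiple of $\bar b$, so $u=u_\lambda[\ba]$ has mean zero. Therefore $\alpha(\lambda)|\ba|^2\geq(\lambda_2^N-\lambda)\|u\|^2>0$ for $\lambda<\lambda_*$. It follows that $\rho$ is continuous and strictly decreasing on $(0,\lambda_*)$, and that $\rho(0+)=1$.

It remains to see that $\rho\to0$ as $\lambda\uparrow\lambda_*$. Suppose $\lambda_*=\lambda_1^D$. By (F1) there is a non-zero $v\geq0$ in $\F_0$ with $\E(v)=\lambda_1^D\|v\|^2$. Then
\[
-L\beta(\lambda)\leq\min_{t\in\R}q_\lambda(1+tv)=-\lambda-\frac{\lambda^2(\int v\,\dd\mu)^2}{(\lambda_1^D-\lambda)\|v\|^2},
\]
so $\beta\to\infty$ while $\alpha\leq\alpha(0)$. Suppose instead that $\lambda_*=\lambda_2^N<\lambda_1^D$. A second Neumann eigenfunction then has non-zero boundary values and zero Neumann derivative. As $\beta(\lambda_*)>0$, this forces $\alpha(\lambda_*)=0$. In both cases $\rho\to0$. Formula \eqref{eq-flux} restates the definition of $\rho$.
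\end{proof}

\begin{definition}
For $0<\lambda<\lambda_*$, put $\kappa=L(1-\rho(\lambda))>0$, and define
\begin{align*}
g_\lambda^i&=u_\lambda[\kappa e_i-\one]\quad(i\in I),\\
\mathbf K_\lambda&=\{\ba\in\R^L:a_i\geq-1\text{ for all }i,\text{ and }\bar a\geq-\rho(\lambda)\}.
\end{align*}
\end{definition}

The boundary values of $g_\lambda^i$ have mean $-\rho(\lambda)$, so \eqref{eq-flux} gives
\begin{equation}\label{eq-g}
(\dd g_\lambda^i)_i>0,\qquad(\dd g_\lambda^i)_j=0\ \text{ and }\ g_\lambda^i(p_j)=-1\quad\text{for }j\neq i.
\end{equation}
For $\SG_2^2$ these functions correspond to the three vertices of the triangle in \cite[Theorem 3.4]{QT}.

\begin{lemma}\label{lem-dec}
Let $\ba\in\mathbf K_\lambda$. Put $\theta=\kappa^{-1}\sum_i(a_i+1)$ and $t_i=(a_i+1)/(\theta\kappa)$. Then $t_i\geq0$, $\sum_it_i=1$, and $\theta\geq1$, with $\theta=1$ exactly when $\bar a=-\rho(\lambda)$. Moreover,
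\begin{gather}
u_\lambda[\ba]\geq\sum_it_ig_\lambda^i,\label{eq-dec1}\\
u_\lambda[\ba]+1=\theta\sum_it_i(g_\lambda^i+1)+(\theta-1)(h_\lambda-1).\label{eq-dec2}
\end{gather}
\end{lemma}

\begin{proof}
The first assertions follow from $\theta=(1+\bar a)/(1-\rho(\lambda))$. The difference of the two sides of \eqref{eq-dec1} has the boundary values $(\theta-1)\kappa t_i\geq0$, so Lemma \ref{lem-dir}-(b) applies. The function $\theta\sum_it_ig_\lambda^i+(\theta-1)h_\lambda\in E(\lambda)$ has boundary values $\ba$, which gives \eqref{eq-dec2}.
\end{proof}

\section{Eigenfunctions and a random walk on cells}\label{sec3}

\subsection{The decimation step}
We index the cells of the first level by $X_{n-1}$ and their vertices by $X_n$. The cell $y$ has the vertices $y+e_i$, $i\in I$. The vertex $x$ lies in the cells $x-e_i$, $i\in S(x)$. The \emph{corner cells} are $y^i=(n-1)e_i$.

For $k\geq1$, a function $f$ on $X_{k+1}$ and a function $\varphi$ on $X_k$, define
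\[
\U f(y)=\frac1L\sum_{l\in I}f(y+e_l),\qquad
\D\varphi(x)=\frac1{\#S(x)}\sum_{i\in S(x)}\varphi(x-e_i),
\]
where $y\in X_k$ and $x\in X_{k+1}$. The operator $\Q=\U\D$ on $X_k$ is stochastic and commutes with permutations of the coordinates. Its kernel is symmetric:
\[
\Q(y,\tilde y)=\frac1L\sum_{x\in X_{k+1},\ x\geq y,\ x\geq\tilde y}\frac1{\#S(x)},
\]
where the inequalities are coordinatewise. The sum has $L$ terms if $\tilde y=y$, and at most one of those terms otherwise. Thus
\begin{equation}\label{eq-diag}
\Q(y,y)>\Q(y,\tilde y)\quad\text{for }\tilde y\neq y,
\end{equation}
and $\Q(y,\tilde y)>0$ exactly when $\tilde y=y+e_l-e_j$ for some $l,j\in I$. In particular, $\Q$ is irreducible. For the standard inner product we have $\langle\Q\varphi,\varphi\rangle=L^{-1}\sum_x\#S(x)(\D\varphi(x))^2$, so the spectrum lies in $[0,1]$.

Let $\nu$ be the second largest eigenvalue of $\Q$ on $X_{n-1}$. Then $\nu<1$ by irreducibility. Testing with the difference of two point masses and using \eqref{eq-diag} gives $\nu>0$.

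The next lemma is a form of spectral decimation for fully symmetric fractals (compare \cite{Sh,MT}). Put $\gamma=r_n/\#X_{n-1}$.

\begin{lemma}\label{lem-glue}
Let $0<\gamma\lambda<\lambda_*'$ and $\rho=\rho'(\gamma\lambda)$. The map $u\mapsto f$, $f(x)=u(x/n)$, is an isomorphism from $E(\lambda)$ onto the space of functions $f$ on $X_n$ for which $\rho f-\D\U f$ vanishes off $\{ne_i:i\in I\}$. For $u\in E(\lambda)$ we have $u\circ F_y\in E'(\gamma\lambda)$ for all $y\in X_{n-1}$, and
\[
(\dd u)_i=c\,(\rho f-\D\U f)(ne_i),
\]
where $c>0$ does not depend on $u$ or $i$.
\end{lemma}

\begin{proof}
By (F2), $q_\lambda(u,v)=r_n^{-1}\sum_yq'_{\gamma\lambda}(u\circ F_y,v\circ F_y)$. Take $v$ that vanishes on $V_1$ and outside one cell. This shows that each $u\in E(\lambda)$ satisfies
\begin{equation}\label{eq-ext}
u\circ F_y=u'_{\gamma\lambda}\big[(f(y+e_i))_{i\in I}\big]\quad\text{for all }y\in X_{n-1}.
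\end{equation}
Conversely, for any $f$ on $X_n$, \eqref{eq-ext} defines a function $u\in\F$. Let $c=(\alpha'(\gamma\lambda)+\beta'(\gamma\lambda))/r_n$. By \eqref{eq-GG} and \eqref{eq-flux} on $K'$, for every $v\in\F$,
\begin{align*}
q_\lambda(u,v)&=c\sum_{y\in X_{n-1}}\sum_{i\in I}\big(\rho f(y+e_i)-\U f(y)\big)\,v\big((y+e_i)/n\big)\\
&=c\sum_{x\in X_n}\#S(x)\,(\rho f-\D\U f)(x)\,v(x/n).
\end{align*}
Since $v|_{V_1}$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{pro-second}
We have $\gamma\lambda_2^N<\lambda_*'$ and $\rho'(\gamma\lambda_2^N)=\nu$. The map $u\mapsto\varphi=\U f$ is an isomorphism from the second Neumann eigenspace of $K$ onto $\ker(\nu-\Q)$, and $\varphi(y^i)=\nu u(p_i)$. For $0<\lambda<\lambda_2^N$ we have $\nu<\rho'(\gamma\lambda)<1$.
\end{proposition}

\begin{proof}
Let $0<\lambda<\lambda_*'/\gamma$ and $\rho=\rho'(\gamma\lambda)$. By Lemma \ref{lem-glue}, $\{u\in E(\lambda):\dd u=0\}$ is isomorphic to $\ker(\rho-\D\U)$. The operator $\U$ maps this kernel bijectively onto $\ker(\rho-\Q)$, with inverse $\rho^{-1}\D$. As $\lambda$ increases from $0$ to $\lambda_*'/\gamma$, $\rho$ decreases from $1$ to $0$ by Lemma \ref{lem-rho}. The first eigenvalue of $\Q$ that it meets is $\nu$, and the corresponding $\lambda$ is therefore $\lambda_2^N$. Finally, $\nu u(p_i)=\D\varphi(ne_i)=\varphi(y^i)$.
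\end{proof}

\subsection{Statements of Theorems \ref{thm3} and \ref{thm4}}
Both theorems concern $\Q$ on $X_{n-1}$. Let $\delta$ be the indicator function of the corner cell $y^L$.

\begin{theorem}\label{thm3}
The map $\varphi\mapsto(\varphi(y^1),\dots,\varphi(y^L))$ is an isomorphism from $\ker(\nu-\Q)$ onto $H$.
\end{theorem}

\begin{theorem}\label{thm4}
Suppose that $\varphi:X_{n-1}\to\R$ satisfies one of the following:

(1). $\rho\varphi-\Q\varphi=c\,\delta$ for some $\rho\in(\nu,1)$ and $c>0$;

(2). $\Q\varphi=\nu\varphi$ and $\varphi(y^1)=\dots=\varphi(y^d)<0$.

\noindent Then $\varphi(y^1)=\dots=\varphi(y^d)<\varphi(y)$ for every $y\notin\{y^1,\dots,y^d\}$.
\end{theorem}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

The proof has two steps. First we construct a cone of vector fields that is preserved by the walk. Then we use it to exclude symmetric eigenfunctions from $\ker(\nu-\Q)$.

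\subsection{The first step}
A \emph{field} on $X_k$ is a map $\psi:X_k\to H$. The operators $\U$, $\D$ and $\Q$ act on fields coordinatewise. Let $\Pi_x$ be the orthogonal projection onto $\{v\in H:v_i=0\text{ for }i\notin S(x)\}$. Thus
\[
(\Pi_xv)_i=v_i-\frac1{\#S(x)}\sum_{j\in S(x)}v_j\quad\text{for }i\in S(x).
\]
Write $(\Pi\psi)(x)=\Pi_x\psi(x)$, and call $\psi$ \emph{tangential} if $\Pi\psi=\psi$. The \emph{gradient} of a function $\varphi$ on $X_k$ is the tangential field on $X_{k+1}$ given by
\[
(\nabla\varphi)_i(x)=\begin{cases}\D\varphi(x)-\varphi(x-e_i),&i\in S(x),\\0,&i\notin S(x).\end{cases}
\]
It vanishes identically if and only if $\varphi$ is constant. Put $\T=\Pi\Q$. Since $\Q$ is symmetric, $\T$ is symmetric on tangential fields for the inner product $\sum_x\langle\psi(x),\xi(x)\rangle$.

\begin{lemma}\label{lem-comm}
We have $\nabla\U=\Pi\U\nabla$ and $\nabla\D=\D\nabla$. Hence $\nabla\Q=\T\nabla$.
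\end{lemma}

\begin{proof}
If $i\in S(x)$, then $i\in S(x+e_l)$ for all $l$, and so
\[
(\U\nabla f)_i(x)=\U\D f(x)-\U f(x-e_i).
\]
The first term on the right does not depend on $i$. Applying $\Pi_x$ therefore gives $\nabla\U f(x)$.

For the second identity, let $\varphi$ be a function on $X_k$, let $x\in X_{k+2}$, and write $S=S(x)$. The coordinates $i\notin S$ of both sides vanish at $x$. For $i,j\in S$ put
\[
A_{ij}=\begin{cases}\D\varphi(x-e_i),&\text{if }i=j\text{ and }x_i=1,\\ \varphi(x-e_i-e_j),&\text{otherwise}.\end{cases}
\]
Then $(\nabla\varphi)_i(x-e_j)=\D\varphi(x-e_j)-A_{ij}$ for all $i,j\in S$. In the exceptional case both sides are zero.

The mean of $A_{ij}$ over $j\in S$ is $\D\varphi(x-e_i)$. This is the definition of $\D$ when $x_i\geq2$. When $x_i=1$, we have $S(x-e_i)=S\setminus\{i\}$, and the extra term $A_{ii}$ equals the mean of the others. Averaging over $j\in S$ now gives
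\[
(\D\nabla\varphi)_i(x)=\D\D\varphi(x)-\D\varphi(x-e_i)=(\nabla\D\varphi)_i(x).\qedhere
\]
\end{proof}

Let $G$ be the group of permutations of $\{1,\dots,d\}$. It acts on $\R^L$ and fixes the last coordinate. Call $x$ \emph{sorted} if $x_1\geq\dots\geq x_d$, with no condition on $x_L$. Let $G_x$ be the stabilizer of $x$ in $G$, and let $P_x=(\#G_x)^{-1}\sum_{\sigma\in G_x}\sigma$. This is an orthogonal projection. For sorted $x$, the set $\{1,\dots,d\}$ splits into maximal intervals on which $x_i$ is constant. We call them \emph{blocks}. The map $P_x$ averages the coordinates within each block.

For $v\in H$ put $M_k(v)=(v_1+\dots+v_k)/k$, so that $M_L(v)=0$. Define
\[
C=\{v\in H:M_1(v)\leq M_2(v)\leq\dots\leq M_d(v)\leq0\}.
\]
The vectors $\omega_k=ke_{k+1}-(e_1+\dots+e_k)$, $1\leq k\leq d$, form an orthogonal basis of $H$, and
\[
\langle v,\omega_k\rangle=k(k+1)\big(M_{k+1}(v)-M_k(v)\big).
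\]
So $C$ is the orthant $\{\sum_kc_k\omega_k:c_k\geq0\}$.

\begin{lemma}\label{lem-cone}
Let $v,\tilde v\in C$, and let $x$ be sorted.

(a). We have $v_1\leq v_j$ for all $j$, $v_L\geq0$, and $\langle v,\tilde v\rangle\geq(L/d)v_L\tilde v_L$.

(b). $P_xv\in C$.

(c). $\Pi_xv\in C$. If $\{1,L\}\subset S(x)$, then $(\Pi_xv)_L\geq v_L/2$.
\end{lemma}

\begin{proof}
Write $M_k=M_k(v)$.

(a). The inequality $\langle v,\omega_k\rangle\geq0$ says that $v_{k+1}\geq M_k$, and $M_k\geq M_1=v_1$. Next, $v_L=-dM_d\geq0$. For the last claim, keep only the $\omega_d$-term of the inner product, and use $\langle v,\omega_d\rangle=Lv_L$ and $|\omega_d|^2=dL$.

(b). Consider averaging over one block $\{p,\dots,q\}$. This can change $M_k$ only for $p\leq k<q$. If $p=1$, the new values all equal $M_q$. If $p>1$, the new partial sums are affine in $k$ for $p-1\leq k\leq q$. The new means there have the form $b+b'/k$, and so they are monotone in $k$. Their end values $M_{p-1}\leq M_q$ are unchanged, so they are non-decreasing.

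(c). Suppose first that $S(x)=\{1,\dots,k\}$ with $k\leq d$. The new means are $M_j-M_k$ for $j\leq k$, and $0$ for $j\geq k$. If $S(x)=\{L\}$, then $\Pi_xv=0$.

In the remaining case, $S(x)=\{1,\dots,k\}\cup\{L\}$ with $1\leq k\leq d$. Put $b=(kM_k+v_L)/(k+1)$. The new means are $M_j-b$ for $j\leq k$, and $(k/j)(M_k-b)$ for $k\leq j\leq d$. They are non-decreasing and non-positive, because $M_k-b=(M_k-v_L)/(k+1)\leq0$. Finally,
\[
(\Pi_xv)_L=v_L-b=\frac k{k+1}(v_L-M_k)\geq\frac{v_L}2.\qedhere
\]
\end{proof}

Call a field \emph{equivariant} if $\psi(\sigma x)=\sigma\psi(x)$ for all $\sigma\in G$. Let $\mathcal C_k$ be the closed convex cone of equivariant fields on $X_k$ such that $\psi(x)\in C$ for every sorted $x$. For $\psi\in\mathcal C_k$, the function $\psi_L$ is $G$-invariant, and hence non-negative on all of $X_k$.

The next proposition is the central point of the proof.

\begin{proposition}\label{pro-inv}
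We have $\U\mathcal C_{k+1}\subset\mathcal C_k$, $\D\mathcal C_k\subset\mathcal C_{k+1}$ and $\Pi\mathcal C_k\subset\mathcal C_k$. Moreover, $\T^t\nabla\delta\in\mathcal C_n$ for all integers $t\geq0$.
\end{proposition}

\begin{proof}
All three operators preserve equivariance, and the claim for $\Pi$ is Lemma \ref{lem-cone}-(c).

Let $\psi\in\mathcal C_{k+1}$, and let $x\in X_k$ be sorted. The vector $\U\psi(x)$ is fixed by $G_x$, so
\[
\U\psi(x)=\frac1L\sum_{l\in I}P_x\psi(x+e_l).
\]
For each $l$ there is $\sigma\in G_x$ such that $\sigma(x+e_l)$ is sorted: move $l$ to the first place of its block, or take the identity if $l=L$. Since $P_x\sigma=P_x$, Lemma \ref{lem-cone}-(b) gives
\[
P_x\psi(x+e_l)=P_x\psi(\sigma(x+e_l))\in C.
\]
Hence $\U\psi(x)\in C$. The proof for $\D$ is the same, with $x-e_i$ in place of $x+e_l$ and with $i$ moved to the last place of its block.

The field $\nabla\delta$ equals $(e_L-e_j)/2$ at $(n-1)e_L+e_j$ for $j\leq d$, and vanishes elsewhere. It is equivariant. Only $j=1$ gives a sorted point, and $M_k(e_L-e_1)=-1/k$ for $k\leq d$. So $\nabla\delta\in\mathcal C_n$, and the last claim follows from $\T=\Pi\U\D$.
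\end{proof}

Put $\Omega=\{x\in X_n:0<x_L<n\}$. The last coordinate of a tangential field on $X_n$ vanishes off $\Omega$.

\begin{lemma}\label{lem-pos}
Let $\psi\in\mathcal C_n$ and $\rho>0$, and suppose that $\rho\psi_L\geq(\T\psi)_L$ on $\Omega$. Then either $\psi_L>0$ on $\Omega$, or $\psi_L=0$ on $\Omega$.
\end{lemma}

\begin{proof}
Since $\Q\psi\in\mathcal C_n$, Lemma \ref{lem-cone}-(c) gives $\rho\psi_L\geq\frac12\Q(\psi_L)$ at the sorted points of $\Omega$. By $G$-invariance this holds on all of $\Omega$. So if $\psi_L$ vanishes at $x\in\Omega$, it vanishes at every $\tilde x$ with $\Q(x,\tilde x)>0$. The set $\Omega$ is connected by steps of $\Q$, because each of its points can be joined inside $\Omega$ to $(n-1)e_L+e_1$ by moving one unit at a time.
\end{proof}

\subsection{The second step}
We begin with antisymmetric functions on $X_{n-1}$.

\begin{lemma}\label{lem-anti}
There is $\nu_a\in(0,1)$ with the following property. For each transposition $\tau=(i\ j)$ of $I$, the number $\nu_a$ is the largest eigenvalue of $\Q$ on $\{\varphi:\varphi\circ\tau=-\varphi\}$. It is simple on this space, and it has an eigenfunction $\varphi_{ij}$ whose vector of corner values is $e_i-e_j$.
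\end{lemma}

\begin{proof}
By symmetry we may take $i=L$ and $j=1$. Antisymmetric functions are determined by their values on $Y=\{y\in X_{n-1}:y_L>y_1\}$. There $\Q$ acts by the symmetric kernel
\[
\Q^+(y,\tilde y)=\Q(y,\tilde y)-\Q(y,\tau\tilde y).
\]
One step of $\Q$ lowers $y_L-y_1$ by at most $2$, and by exactly $2$ only for the step $-e_L+e_1$. Thus, for $y,\tilde y\in Y$, the inequality $\Q(y,\tau\tilde y)>0$ forces $y_L-y_1=1$ and $\tau\tilde y=y-e_L+e_1=\tau y$. So $\Q^+$ agrees with $\Q$ off the diagonal, and its diagonal is positive by \eqref{eq-diag}.

The kernel $\Q^+$ is irreducible, since moving units to the last coordinate joins each $y\in Y$ to $y^L$ inside $Y$. By the Perron--Frobenius theorem, its largest eigenvalue $\nu_a$ is positive and simple, with an eigenfunction that is positive on $Y$. We have $\nu_a<1$ because this eigenfunction is not constant on $X_{n-1}$. Normalize it to be $1$ at $y^L$. It is then $-1$ at $y^1$, and $0$ at the other corner cells, which are fixed by $\tau$.
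\end{proof}

Let $\nu_*$ be the largest eigenvalue of $\Q$ below $1$ whose eigenspace is not orthogonal to $\delta$. By Lemma \ref{lem-anti}, $\nu_a\leq\nu_*\leq\nu$. Let $\varphi_*$ be the orthogonal projection of $\delta$ onto this eigenspace. It is $G$-invariant, and $\varphi_*(y^L)=\langle\varphi_*,\varphi_*\rangle>0$.

\begin{lemma}\label{lem-xi}
The field $\xi=\nabla\varphi_*$ belongs to $\mathcal C_n$, and it satisfies $\T\xi=\nu_*\xi$ and $\xi_L>0$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\bar\delta$ be the mean of $\delta$. The spectrum of $\Q$ is non-negative, so $\varphi_*=\lim_{t\to\infty}\nu_*^{-t}\Q^t(\delta-\bar\delta)$. By Lemma \ref{lem-comm} and Proposition \ref{pro-inv},
\[
\xi=\lim_{t\to\infty}\nu_*^{-t}\T^t\nabla\delta\in\mathcal C_n,\qquad\T\xi=\nu_*\xi.
\]
Next,
\[
0<(1-\nu_*)\varphi_*(y^L)=\frac1L\sum_{l\in I}\big(\varphi_*(y^L)-\D\varphi_*(y^L+e_l)\big)=\frac1L\sum_{l=1}^d\xi_L(y^L+e_l).
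\]
So $\xi_L$ does not vanish identically on $\Omega$, and Lemma \ref{lem-pos} applies.
\end{proof}

\begin{lemma}\label{lem-sym}
Let $\Q\varphi=\rho\varphi$ with $\rho\geq\nu_*$. If $\varphi$ is invariant under all permutations of $I$, then it is constant.
\end{lemma}

\begin{proof}
For $v=\sum_kc_k\omega_k\in H$, put $v^\pm=\sum_kc_k^\pm\omega_k\in C$. Only $\omega_d$ has a non-zero last coordinate, so $(v^+)_L=\max\{v_L,0\}$. We use two observations.

First, if $v=v'-v''$ with $v',v''\in C$, then $v'-v^+\in C$. Second, if $P$ is an orthogonal projection with $PC\subset C$ and $Pv=v$, then $Pv^\pm=v^\pm$. Indeed, $Pv^+-v^+\in C$ by the first observation, while $|Pv^+|\leq|v^+|$. As $C$ is an orthant, this forces $Pv^+=v^+$.

Let $\psi=\nabla\varphi$, so that $\T\psi=\rho\psi$. For sorted $x$, the vector $\psi(x)$ is fixed by $P_x$ and by $\Pi_x$. By Lemma \ref{lem-cone} and the second observation, so are $\psi(x)^\pm$. Hence the rule $\psi^\pm(\sigma x)=\sigma(\psi(x)^\pm)$, for $\sigma\in G$ and sorted $x$, defines tangential fields $\psi^\pm\in\mathcal C_n$ with $\psi=\psi^+-\psi^-$.

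We have $\rho\psi=\T\psi^+-\T\psi^-$ with $\T\psi^\pm\in\mathcal C_n$. By the first observation,
\[
\eta:=\T\psi^+-\rho\psi^+\in\mathcal C_n.
\]
Lemma \ref{lem-cone}-(a), equivariance and the symmetry of $\T$ give
\[
0\leq\frac Ld\sum_x\eta_L(x)\xi_L(x)\leq\langle\eta,\xi\rangle=(\nu_*-\rho)\langle\psi^+,\xi\rangle\leq0.
\]
Since $\xi_L>0$ on $\Omega$, we get $\eta_L=0$ on $\Omega$. Lemma \ref{lem-pos}, applied to $\psi^+$, now shows that either $\psi_L>0$ on $\Omega$ or $\psi_L\leq0$ on $\Omega$.

Thus $\psi_L$ does not change sign on $X_n$. Replacing $\varphi$ by $-\varphi$ if necessary, we may assume $\psi_L\geq0$. The invariance of $\varphi$ under all permutations then gives $\psi_i\geq0$ for every $i\in I$. As $\sum_i\psi_i=0$, we conclude that $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $\nu_*\leq\nu<1$, Lemma \ref{lem-sym} shows that $\ker(\nu-\Q)$ contains no non-zero function invariant under all permutations. So for each non-zero $\varphi$ in this kernel, there is a transposition $\tau$ with $\varphi-\varphi\circ\tau\neq0$. This gives $\nu\leq\nu_a$, and therefore
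\begin{equation}\label{eq-nu}
\nu=\nu_*=\nu_a.
\end{equation}

Let $\varphi\in\ker(\nu-\Q)$. Its average over all permutations is zero, so its vector of corner values lies in $H$. Suppose that this vector is zero. For each $\tau=(i\ j)$, the function $\varphi-\varphi\circ\tau$ is a multiple of $\varphi_{ij}$ that vanishes at $y^i$, so it is zero. Then $\varphi$ is invariant under all permutations, and $\varphi=0$. The map is therefore injective. Its image contains all the vectors $e_i-e_j$, which span $H$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec5}

Let $\varphi$ be as in Theorem \ref{thm4}, and put $\psi=\nabla\varphi$. In case (2), put $\rho=\nu$.

\begin{lemma}\label{lem-super}
The function $\varphi$ is $G$-invariant. Both $\psi$ and $\rho\psi-\T\psi$ belong to $\mathcal C_n$, and $\psi_L>0$ on $\Omega$.
\end{lemma}

\begin{proof}
In case (1), $\rho$ is not an eigenvalue of $\Q$, and
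\[
\varphi=-\frac{c\,\bar\delta}{1-\rho}+c\sum_{t\geq0}\rho^{-t-1}\Q^t(\delta-\bar\delta).
\]
The series converges because $\rho>\nu$. So $\varphi$ is $G$-invariant, and
\[
\psi=c\sum_{t\geq0}\rho^{-t-1}\T^t\nabla\delta\in\mathcal C_n,\qquad\rho\psi-\T\psi=c\,\nabla\delta\in\mathcal C_n.
\]
The term $t=0$ shows that $\psi_L$ does not vanish identically on $\Omega$. Hence $\psi_L>0$ on $\Omega$ by Lemma \ref{lem-pos}.

In case (2), Theorem \ref{thm3} and \eqref{eq-nu} show that the corner values of both $\varphi$ and $\varphi_*$ are positive multiples of $(-1,\dots,-1,d)$. Thus $\varphi$ is a positive multiple of $\varphi_*$, and Lemma \ref{lem-xi} applies.
\end{proof}

\begin{lemma}\label{lem-strict}
Let $x^j=(n-1)e_1+e_j$. Then $\psi_L(x^L)>\psi_1(x^L)$. If $n\geq3$, then also $\psi_2(x^2)>\psi_1(x^2)$.
\end{lemma}

\begin{proof}
Since $x^L\in\Omega$ and $S(x^L)=\{1,L\}$, we have
\begin{equation}\label{eq-xL}
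\psi(x^L)=b\,(e_L-e_1)\quad\text{with }b>0.
\end{equation}
This proves the first claim.

Let $n\geq3$ and $\chi=\psi_2-\psi_1$. If $x_1\geq x_i$ for all $i\leq d$, then $x$ can be sorted by an element of $G$ that fixes $1$. Lemma \ref{lem-cone}-(a) then gives $\chi(x)\geq0$. In particular, $\chi(x^2)\geq0$.

Suppose that $\chi(x^2)=0$. The point $x^2$ is sorted, and $\Pi_{x^2}$ preserves the difference of the first two coordinates. So $\rho\psi-\T\psi\in\mathcal C_n$ gives
\[
0=\rho\chi(x^2)\geq\Q\chi(x^2).
\]
The points $x$ with $\Q(x^2,x)>0$ are $(n-1)e_1+e_l$ and $(n-2)e_1+e_2+e_l$, $l\in I$. Each of them satisfies $x_1\geq x_i$ for all $i\leq d$, except for $x=e_1+2e_2$ when $n=3$. That point is the image of $x^2$ under the transposition $(1\ 2)$, so $\chi(x)=-\chi(x^2)=0$ there. Hence all terms of $\Q\chi(x^2)$ are non-negative. The term of $x^L$ is positive, since $\chi(x^L)=b$ by \eqref{eq-xL}. This is a contradiction.
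\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By $G$-invariance, it is enough to prove $\varphi(y)>\varphi(y^1)$ for every sorted $y\neq y^1$. Choose $j\in S(y)\setminus\{1\}$. The point $x=y+e_1$ is sorted and $1,j\in S(x)$. By Lemmas \ref{lem-super} and \ref{lem-cone}-(a),
\begin{equation}\label{eq-step}
\varphi(y)-\varphi(y+e_1-e_j)=\psi_j(x)-\psi_1(x)\geq0.
\end{equation}
Reorder the coordinates $2,\dots,d$ of $y+e_1-e_j$ to obtain a sorted point, and repeat. The first coordinate increases by one each time, so the process ends at $y^1$.

The last step starts from a sorted point with first coordinate $n-2$. This point is either $(n-2)e_1+e_L$, or $(n-2)e_1+e_2$ with $n\geq3$. In that step $x=x^j$, and the inequality \eqref{eq-step} is strict by Lemma \ref{lem-strict}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec6}

By Proposition \ref{pro-second} and Theorem \ref{thm3}, restriction to $V_0$ is an isomorphism from the second Neumann eigenspace onto $H$. Let $u^i$ be the eigenfunction with boundary values $Le_i-\one$.

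In this section we call $u$ a \emph{basic function} if either $u=g_\lambda^L$ with $0<\lambda<\lambda_*$, or $u=u^L$ and $\lambda=\lambda_2^N$. In both cases $u(p_j)=-1$ and $(\dd u)_j=0$ for $j\leq d$. Also $0<\gamma\lambda<\lambda_*'$, by Proposition \ref{pro-second}.

\begin{lemma}\label{lem-basic}
Let $u$ be a basic function. Put $f(x)=u(x/n)$, $\varphi=\U f$ and $\rho=\rho'(\gamma\lambda)$.

(a). We have $\varphi(y)\geq-\rho$, with equality exactly for $y\in\{y^1,\dots,y^d\}$.

(b). We have $f(x)\geq-1$, with equality exactly when every cell containing $x$ belongs to $\{y^1,\dots,y^d\}$.

\noindent In particular, $(u\circ F_y)|_{V_0}\in\mathbf K'_{\gamma\lambda}$ for every $y\in X_{n-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-glue}, $\rho f-\D\varphi$ vanishes off the point $ne_L$. Let $c_0$ be its value there. Applying $\U$ gives $\rho\varphi-\Q\varphi=(c_0/L)\delta$. For $j\leq d$ we have
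\[
\varphi(y^j)=\D\varphi(ne_j)=\rho f(ne_j)=-\rho.
\]
If $u=g_\lambda^L$, then $c_0>0$ by \eqref{eq-g}, and $\rho\in(\nu,1)$ by Proposition \ref{pro-second}. If $u=u^L$, then $c_0=0$ and $\rho=\nu$. So Theorem \ref{thm4} gives (a).

Now $\rho f\geq\D\varphi\geq-\rho$. The first inequality is an equality off $ne_L$. By (a), the second is an equality exactly at the vertices described in (b), and $ne_L$ is not one of them. This proves (b). The last assertion follows because $\varphi(y)$ is the mean of the boundary values of $u\circ F_y$.
\end{proof}

We can now prove the invariance of the sets $\mathbf K_\lambda$.

\begin{proposition}\label{pro-K}
Let $0<\lambda<\lambda_*$ and $\ba\in\mathbf K_\lambda$. Then
\[
(u_\lambda[\ba]\circ F_y)|_{V_0}\in\mathbf K'_{\gamma\lambda}\quad\text{for every }y\in X_{n-1},
\]
and $u_\lambda[\ba]\geq-1$ on $K$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-basic} and symmetry, the first assertion holds for each $g_\lambda^i$. The set $\mathbf K'_{\gamma\lambda}$ is convex, and it is stable under increasing the coordinates. So \eqref{eq-dec1} gives the first assertion in general.

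We have $u_\lambda[\ba]\circ F_y\in E'(\gamma\lambda)$ with $0<\gamma\lambda<\lambda_*'$, and the first assertion holds on every gasket. It can therefore be iterated. This gives $u_\lambda[\ba]\geq-1$ on every $V_m$, and then on $K$ by continuity.
\end{proof}

For a function $u$ on a gasket, write $Z(u)=\{z:u(z)=-1\}$.

\begin{proposition}\label{pro-Z}
Every basic function $u$ satisfies $u\geq-1$ on $K$, and
\[
Z(u)=V_{m_*}\cap\{z_L=0\}.
\]
\end{proposition}

\begin{proof}
The inequality follows from Lemma \ref{lem-basic} and from Proposition \ref{pro-K} applied on $K'$.

For $i\in I$, let $Z_i'\subset K'$ be the set where $(g')^i_{\gamma\lambda}=-1$. We apply \eqref{eq-dec2} on $K'$ to $u\circ F_y$. All terms on its right side are non-negative, by Proposition \ref{pro-K} and Lemma \ref{lem-dir}-(c).

Suppose $y\notin\{y^1,\dots,y^d\}$. Then $\theta>1$ by Lemma \ref{lem-basic}-(a), so $u\circ F_y>-1$ off $V_0$. By Lemma \ref{lem-basic}-(b), $u\circ F_y>-1$ on $V_0$ as well. So this cell does not meet $Z(u)$.

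Suppose $y=y^j$ with $j\leq d$. Then $\theta=1$, and
\[
Z(u\circ F_{y^j})=\bigcap_{i\in J_j}Z_i',\qquad J_j=\{i\in I:f(y^j+e_i)>-1\}.
\]
For $i\neq j$, the vertex $y^j+e_i$ lies in exactly one other cell, namely $(n-2)e_j+e_i$. That cell is $y^i$ if $n=2$, and it is not a corner cell if $n\geq3$. By Lemma \ref{lem-basic}-(b), $J_j=\{L\}$ if $n=2$, and $J_j=I\setminus\{j\}$ if $n\geq3$. Altogether,
\begin{equation}\label{eq-Z}
Z(u)=\bigcup_{j=1}^dF_{y^j}\Big(\bigcap_{i\in J_j}Z_i'\Big)\subset\bigcup_{j=1}^dF_{y^j}Z_L'.
\end{equation}

For $j\leq d$, the map $F_{y^j}$ divides the last coordinate by $n\geq2$. Since $(g')^L_{\gamma\lambda}$ is a basic function on $K'$, we can iterate \eqref{eq-Z}. This gives $Z(u)\subset\{z_L\leq2^{-m}\}$ for every $m$, that is, $Z(u)\subset\{z_L=0\}$. By symmetry, $Z_i'\subset\{z_i=0\}$ for every $i$.

If $n\geq3$, it follows that $\bigcap_{i\neq j}Z_i'\subset\{p_j\}$. Hence $Z(u)=\{p_1,\dots,p_d\}$, which is the claim for $m_*=0$.

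If $n=2$, the inclusion in \eqref{eq-Z} is an equality. In this case $y^1,\dots,y^d$ are the only cells that meet $\{z_L=0\}$, so
\[
V_{m+1}\cap\{z_L=0\}=\bigcup_{j=1}^dF_{y^j}\big(V_m'\cap\{z_L=0\}\big).
\]
For $m_*<\infty$, the claim follows by induction on $m_*$. For $m_*=\infty$, induction on $m$ shows that $Z(u)\supset V_m\cap\{z_L=0\}$ for all finite $m$. The union of these sets is dense in $K\cap\{z_L=0\}$, because a cell that meets this face has a vertex on it. As $Z(u)$ is closed, the claim holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The isomorphism was established at the start of this section. Put $b_i=(1+u^i)/L$. By Proposition \ref{pro-Z} and symmetry, $b_i\geq0$, and $b_i$ vanishes exactly on $V_{m_*}\cap\{z_i=0\}$.

Let $u\neq0$ be a second Neumann eigenfunction. Comparing boundary values gives $\sum_iu^i=0$ and $u=L^{-1}\sum_iu(p_i)u^i$. Since $\sum_iu(p_i)=0$, we obtain
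\[
\sum_{i\in I}b_i=1,\qquad u=\sum_{i\in I}u(p_i)\,b_i.
\]
Let $M=\max_{V_0}u$. Then
\[
M-u(z)=\sum_{i\in I}\big(M-u(p_i)\big)\,b_i(z)\geq0\quad\text{for all }z\in K.
\]
The set of $i$ with $u(p_i)<M$ is non-empty, because $u|_{V_0}\in H\setminus\{0\}$. Equality holds exactly when $b_i(z)=0$ for all these $i$. This means that $z\in V_{m_*}$ and that $z$ lies in the convex hull of the remaining corners. For the minimum, replace $u$ by $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{thm2} to the constant sequence $n_k=n$. We have $\dim H=d$, and $m_*=0$ when $n\geq3$.
\end{proof}

\end{document}
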